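\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title{Extending partial automorphisms of Steiner systems and orthogonal latin squares}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a finite partial Steiner $2$-design, of any block size, can be embedded in a finite Steiner $2$-design so that every isomorphism between two of its closed subsystems extends to an automorphism. The same holds for Steiner quadruple systems, latin squares and sets of mutually orthogonal latin squares. In particular this answers a question of Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il on partial Steiner triple systems. For Steiner $t$-designs with block size $t+1$ the statement is false whenever $t\geq 4$.
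\end{abstract}

\section{Introduction and Definitions}

Let $2\leq t<k$ be integers and write $[n]=\{1,\dots,n\}$. A {\em partial $S(t,k)$} consists of a finite set of {\em points} and a collection of $k$-sets of points, called {\em blocks}, such that any $t$ points lie in at most one block. If any $t$ points lie in exactly one block it is a {\em Steiner system} $S(t,k)$. The cases $S(2,3)$ and $S(3,4)$ are the Steiner triple and quadruple systems.

A {\em partial $OA(t,k)$} consists of a finite set of points and a collection of ordered $k$-tuples of points, again called blocks, no two of which agree in $t$ positions. If there are $n$ points and $n^t$ blocks it is an {\em orthogonal array} $OA(t,k)$. Thus an $OA(2,3)$ is a latin square, or quasigroup, and an $OA(2,k)$ is a set of $k-2$ mutually orthogonal latin squares.

We use the term {\em partial system} for both kinds of object, and the same letter for a partial system and its set of points. A partial system $A$ is {\em embedded} in $B$ if all points and blocks of $A$ are points and blocks of $B$. A set $C\subseteq A$ is {\em closed} if each block with at least $t$ entries in $C$ has all its entries in $C$. A {\em partial automorphism} of $A$ is a bijection between closed sets $C$ and $C'$ which carries the blocks inside $C$ onto the blocks inside $C'$. (Isotopisms of partial latin squares are included, on giving rows, columns and symbols different names.) A class of partial systems has the {\em extension property for partial automorphisms}, or {\em EPPA}, if each member $A$ can be embedded in a member $B$ so that every partial automorphism of $A$ extends to an automorphism of $B$.

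\begin{example}
Consider the partial Steiner triple system with blocks
\[
\{1,2,3\},\qquad \{1,4,5\},\qquad \{2,4,6\},\qquad \{3,5,7\}.
\]
The set $\{1,6\}$ is closed, and interchanging its points is a partial automorphism. It cannot be extended without adding blocks, since $1$ lies in two blocks and $6$ in one. The set $\{2,3,4,5\}$ contains no block but is not closed. Its permutation $(2)(3\,4)(5)$ extends in no embedding, because an extension would send $1$ to both $6$ and $7$.
\end{example}

In 1992 Hrushovski \cite{Hr} proved the analogous extension property for finite graphs. Herwig and Lascar \cite{HL} and Hodkinson and Otto \cite{HO} carried it over to large classes of relational structures, and it has become a basic tool in the study of automorphism groups of countable structures (see \cite{KR}). Structures with unary functions were treated in \cite{EHN,HKN}. Functions of two or more variables, such as the third point of a triple, are not covered by those theorems. As a test case Hubi\v{c}ka, Kone\v{c}n\'y and Ne\v{s}et\v{r}il \cite{HKN} asked whether finite partial Steiner triple systems have EPPA in the above sense.

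When automorphisms are ignored, finite embeddings are well understood. They were found by Treash \cite{Tr} for triple systems, by Ganter \cite{Ga} for quadruple systems and by Lindner \cite{Li} for orthogonal latin squares; for general parameters see \cite{GKLO,Ke,Po}. Cameron \cite{Ca} embedded a partial Steiner triple system in a complete one so that its everywhere defined automorphisms extend. Related work realises an abstract group by automorphisms of a Steiner system. Mendelsohn \cite{Me} did this for triple and quadruple systems. Kantor treated $S(2,k)$ when $k$ or $k-1$ is a prime power \cite{Ka1}, following Babai, and groups of odd order for general $k$ \cite{Ka2}. We know of no earlier theorem which extends a prescribed group action on a partial $S(2,k)$ for general $k$.

Here we answer the question of \cite{HKN}, and show moreover that the larger system can be taken complete. Precisely, every partial $S(2,k)$, partial $S(3,4)$ or partial $OA(t,k)$ can be embedded in a finite $S(2,k)$, $S(3,4)$ or $OA(t,k)$, respectively, in which all of its partial automorphisms extend (Theorem \ref{thm:final}). The step from one partial system to a larger partial system is a short deduction from a deep theorem of Auinger, Bitterlich and Otto \cite{ABO}. Most of our work goes into completing a partial system without losing any symmetry.

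For this we adapt the method by which Donovan and Yaz{\i}c{\i} \cite{DY} embedded pairs of orthogonal partial latin squares. They multiply an array by an elementary abelian group, translating the copies so as to create orthogonality while the copy at zero is left intact, and they use trades to bring the required entries into that copy. We use the same two operations in the opposite order, and let the given automorphisms act linearly on the elementary abelian group. Unlike theirs, our embeddings are very large, and we do not estimate their order.

Some terminology for group actions is needed first. Throughout, $G$ is a finite group, and all $G$-sets and modules are finite. Actions need not be faithful, and the action on a product is diagonal. We write $G_T$ for the setwise stabiliser of $T$, and $Y^H$ for the set of elements of $Y$ fixed by the subgroup $H$. If $G$ acts by automorphisms on $A$, a {\em $G$-embedding} of $A$ is an embedding in a system on which $G$ acts by automorphisms extending the given ones. We identify $A$ with the standard basis of the permutation module $\F_p^A$.

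A {\em $G$-family} on a $G$-set $X$ is a $G$-set $\B$, each element $\beta$ of which is assigned a $k$-subset $\bar\beta$ of $X$, in such a way that $\overline{g\beta}=g\bar\beta$. The same $k$-set may occur many times. For a $t$-subset $T$ of $X$ put
\[
\B_T=\{\beta\in\B\mid T\subseteq\bar\beta\}.
\]
This is a $G_T$-set, and it plays the part of the index of a design.

\section{The basic construction}\label{sc:basic}

In this section we turn a $G$-family whose index is a module into a design of index one. This is enough to complete partial orthogonal arrays. Lowering the index with linear functionals on a vector space is the block spreading idea of Wilson \cite{Wi}, developed for larger $t$ by Blanchard \cite{Bl}. The version below is arranged to commute with $G$.

Let $X$ be a $G$-set, $F$ a finite field with $|F|>2|X|$, and $U$ an $FG$-module. Let $I$ be the set of all injections $\iota:X\to F$ and let $W$ be the space of all maps $I\to U$. The group acts on these by
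\[
(g\iota)(x)=\iota(g^{-1}x),\qquad (gw)(\iota)=g\,w(g^{-1}\iota).
\]
For $K\subseteq X$ we identify a tuple $w=(w_x)_{x\in K}\in W^K$ with the subset $\{(x,w_x)\mid x\in K\}$ of $X\times W$, so that $gw\in W^{gK}$. For a $t$-subset $T$ of $X$ define $\varphi_T:W^T\to U$ by
\begin{equation}\label{eq:phi}
\varphi_T(w)=\sum_{\iota\in I}\ \sum_{x\in T}\frac{w_x(\iota)}{\prod_{y\in T\setminus\{x\}}(\iota(x)-\iota(y))}.
\end{equation}
For a $k$-subset $K$ let $L_K\subseteq W^K$ consist of the tuples given by
\begin{equation}\label{eq:L}
w_x(\iota)=f_\iota(\iota(x)),
\end{equation}
where the $f_\iota(z)$, $\iota\in I$, are polynomials of degree less than $t$ with coefficients in $U$, whose coefficients of $z^{t-1}$ sum to zero. Since $G$ permutes $I$, we have $\varphi_{gT}(gw)=g\varphi_T(w)$ and $gL_K=L_{gK}$.

\begin{lemma}\label{lem:linear}
Let $K$ be a $k$-subset of $X$.
\begin{itemize}
\item[(i)] For each $t$-subset $T$ of $K$, restriction to $T$ maps $L_K$ bijectively onto the kernel of $\varphi_T$.
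\item[(ii)] Given $u_T\in U$ for each $t$-subset $T$ of $K$, there is $c\in W^K$ with $\varphi_T(c|_T)=u_T$ for all $T$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lagrange interpolation, each $w\in W^T$ satisfies \eqref{eq:L} for exactly one choice of polynomials $f_\iota$ of degree less than $t$. The inner sum in \eqref{eq:phi} is the coefficient of $z^{t-1}$ in $f_\iota$. This gives (i).

The equations in (ii) are linear in the unknowns $c_x(\iota)$, with coefficients in $F$, so it suffices to show that their left sides are linearly independent. Suppose that their combination with coefficients $a_T\in F$ vanishes, and fix $x\in K$. The coefficient of $c_x(\iota)$ in this combination is
\[
\sum_{T\ni x}a_T\prod_{y\in T\setminus\{x\}}z_y,\qquad\mbox{where } z_y=\frac{1}{\iota(x)-\iota(y)}.
\]
Every choice of distinct non-zero values $z_y$, $y\in K\setminus\{x\}$, arises from some $\iota$. As $|F|>2k$, this multilinear polynomial in the $z_y$ vanishes on a product of pairwise disjoint $2$-subsets of $F\setminus\{0\}$. It is therefore the zero polynomial, and $a_T=0$ whenever $x\in T$. Since $x$ was arbitrary, all $a_T$ are zero.
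\end{proof}

\begin{lemma}\label{lem:spread}
Let $p$ be a prime not dividing $|G|$ and let $U$ be an $\F_pG$-module. Let $\B$ be a $G$-family on $X$ such that each non-empty $\B_T$ is isomorphic to $U$ as a $G_T$-set. Let $\PP\subseteq\B$ be a $G$-invariant subset which meets each $\B_T$ at most once. Then there are an $\F_pG$-module $W$ and a $G$-invariant collection $\D\subseteq\bigcup_{\beta\in\B}W^{\bar\beta}$ of $k$-subsets of $X\times W$ such that
\begin{itemize}
\item[-] if $\B_T\neq\emptyset$, then each member of $W^T$ lies in exactly one member of $\D$;
\item[-] $\bar\beta\times\{0\}\in\D$ for every $\beta\in\PP$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $F=\F_{p^m}$ with $|F|>2|X|$. Replace $\B$ by $\B\times U^{m-1}$, where the $k$-set is read from the first coordinate, $\PP$ by $\PP\times\{0\}$, and $U$ by $U^m\cong F\otimes_{\F_p}U$. The hypotheses still hold, and $U$ is now an $FG$-module. Take $W$ as above.

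From each orbit of $t$-sets with $\B_T\neq\emptyset$ choose one $T$, and a $G_T$-isomorphism $\lambda_T:\B_T\to U$. If $\B_T$ contains a member of $\PP$, that member is fixed by $G_T$. Interchanging two $G_T$-fixed elements of $U$ if necessary, we may assume that it is sent to $0$. The rule $\lambda_{gT}(g\beta)=g\lambda_T(\beta)$ unambiguously defines bijections on the rest of the orbit. Then $\lambda_T(\beta)=0$ whenever $\beta\in\PP$ and $T\subseteq\bar\beta$.

From each orbit of $\B$ choose one $\beta$, and consider the equations
\begin{equation}\label{eq:shift}
\varphi_T(c_\beta|_T)=\lambda_T(\beta)\qquad\mbox{for all $t$-subsets $T$ of $\bar\beta$}
\end{equation}
in the unknown $c_\beta\in W^{\bar\beta}$. By Lemma \ref{lem:linear}(ii) the solutions form a non-empty affine space, and this space is preserved by the stabiliser $G_\beta$. Averaging a solution over $G_\beta$ gives a solution $c_\beta$ fixed by $G_\beta$. If $\beta\in\PP$ we take $c_\beta=0$. Put $c_{g\beta}=gc_\beta$, so that \eqref{eq:shift} holds for all $\beta\in\B$, and let
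\[
\D=\bigcup_{\beta\in\B}\,(c_\beta+L_{\bar\beta}).
\]
This collection is $G$-invariant and contains $\bar\beta\times\{0\}$ for $\beta\in\PP$.

Let $w\in W^T$. By Lemma \ref{lem:linear}(i) and \eqref{eq:shift}, $w$ lies in a member of $c_\beta+L_{\bar\beta}$ precisely when $\beta\in\B_T$ and $\lambda_T(\beta)=\varphi_T(w)$, and then it lies in only one. If $\B_T\neq\emptyset$, there is exactly one such $\beta$.
\end{proof}

\begin{theorem}\label{thm:OA}
If $G$ acts by automorphisms on a partial $OA(t,k)$, then there is a $G$-embedding of it in an $OA(t,k)$.
\end{theorem}

\begin{proof}
Call the partial array $A$. Take a prime $p$ not dividing $|G|$, and put $V=\F_p^A$ and $X=[k]\times V$, with $G$ acting trivially on $[k]$. Let $\B=V^k$, where $(v_1,\dots,v_k)$ is assigned the set $\{(i,v_i)\mid i\in[k]\}$, and let $\PP$ be the set of blocks of $A$. The set $\B_T$ is non-empty exactly when the elements of $T$ have distinct first coordinates. In that case, reading off the other $k-t$ entries is a $G_T$-isomorphism onto $U=V^{k-t}$.

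Apply Lemma \ref{lem:spread}. Each member of $\D$ may be read as a $k$-tuple of elements of $V\times W$. These tuples form a $G$-invariant $OA(t,k)$, and $a\mapsto(a,0)$ is the required embedding.
\end{proof}

\section{Invariant Steiner systems on modules}\label{sc:modules}

When $t=2$, Lemma \ref{lem:spread} leaves the pairs inside each set $\{x\}\times W$ uncovered. To cover them we need an invariant $S(2,k)$ on $W$. We obtain it from the case of a cyclic group, using the following form, for graphs, of the decomposition theorem of Keevash \cite{Ke}; see also \cite[Theorem 1.1]{GKLO}.

\begin{theorem}[\cite{GKLO,Ke}]\label{thm:typical}
For $k\geq3$ and $0<\rho\leq1$ there are $\varepsilon>0$, $h$ and $v_0$ with the following property. Let $\Delta$ be a graph on $v\geq v_0$ vertices in which every set $S$ of at most $h$ vertices has $(1\pm\varepsilon)\rho^{|S|}v$ common neighbours. If $k-1$ divides every degree and $\binom k2$ divides the number of edges, then the edges of $\Delta$ can be partitioned into copies of $K_k$.
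\end{theorem}

\begin{lemma}\label{lem:cyclic}
Let $k\geq3$ and let $d$ be a multiple of $4k(k-1)$. For every sufficiently large multiple $n$ of $k(k-1)$ there is an $S(2,k)$ on $\{\infty\}\cup(\Z_d\times[n])$ which is invariant under $\Z_d$, where the group fixes $\infty$ and translates first coordinates.
\end{lemma}

\begin{proof}
Put $V=\Z_d\times[n]$, and write $u+x$ for the translate of $u\in V$ by $x\in\Z_d$. Begin with the following blocks: the orbits on $V$ of the subgroup of order $k$, and the orbits on $V$ of the subgroup of order $k-1$ with $\infty$ adjoined. No pair is covered twice. The uncovered pairs form a graph $\Gamma$ on $V$ which is regular of degree $dn-2(k-1)$. One of $k$ and $k-1$ is even, so all pairs $\{u,u+d/2\}$ are covered, and hence every orbit of edges of $\Gamma$ has length $d$.

A {\em selection} is a spanning subgraph of $\Gamma$ with one edge from each orbit. Its $d$ translates partition $\Gamma$, so it is enough to find a selection which decomposes into copies of $K_k$. Call $(x,j)\in V$ {\em odd} if $x$ is odd. Every selection has the following properties.
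\begin{itemize}
\item[S1.] It has $n(dn-2k+2)/2$ edges, a multiple of $\binom k2$.
\item[S2.] The degrees on each set $\Z_d\times\{j\}$ sum to $dn-2(k-1)$, a multiple of $k-1$.
\item[S3.] The degrees of the odd vertices have even sum.
\end{itemize}
For S3, the sum has the parity of the number of orbits of edges with exactly one odd end. There are $d/2$ of these between any two sets $\Z_d\times\{j\}$, and equally many inside each of the $n$ sets. Both $d/2$ and $n$ are even.

Take $\varepsilon$ and $h$ from Theorem \ref{thm:typical} with $\rho=1/d$. Form a selection by choosing an edge from each orbit uniformly and independently. For large $n$, with positive probability it satisfies:
\begin{itemize}
\item[R1.] Every set $S$ of at most $h$ vertices has $(1\pm\varepsilon/2)d^{-|S|}dn$ common neighbours.
\item[R2.] For any distinct $u,u'\in V$ there are at least $n/(2d^2)$ vertices $y=(0,j)$, outside the orbits of $u$ and $u'$, such that $\{u,y\}$ and $\{u'+1,y+1\}$ are both selected.
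\end{itemize}
Indeed, if the orbit of $y$ misses $S$, then the edges from $y$ to $S$ lie in distinct orbits, and so do the two edges in R2. Different vertex orbits make independent contributions, each at most $d$, to these counts. Hoeffding's inequality and a union bound now give R1 and R2. Fix such a selection. It remains to correct its degrees modulo $k-1$.

Let $\tau_u\in\Z^V$ have entry $1$ at $u+1$, entry $-1$ at $u$, and zeros elsewhere. A {\em single shift} replaces a selected edge $\{u,y\}$ by $\{u+1,y+1\}$, and adds $\tau_u+\tau_y$ to the degree vector. A {\em double shift} replaces two edges as in R2 by $\{u+1,y+1\}$ and $\{u',y\}$, and adds $\tau_u-\tau_{u'}$. Both turn selections into selections.

By S2 there are integers $c_u$ with
\[
\deg+\sum_{u\in V}c_u\tau_u\equiv0\pmod{k-1}.
\]
We may assume that $\sum c_u$ is even. If $k-1$ is odd this is arranged by adding $k-1$ to one coefficient if necessary. If $k-1$ is even it follows from S3, on summing the congruence over the odd vertices. A single shift lowers $\sum c_u$ by $2$, so after fewer than $k$ of them we have $\sum c_u\equiv0\pmod{k-1}$. List the vertices as $u_1,\dots,u_{dn}$. Taking partial sums gives integers $0\leq b_i<k-1$ with
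\[
\sum_u c_u\tau_u\equiv\sum_{i<dn}b_i(\tau_{u_i}-\tau_{u_{i+1}})\pmod{k-1}.
\]
For each $i$ perform $b_i$ double shifts with $u=u_i$ and $u'=u_{i+1}$. Each time choose a vertex $y$ from R2 whose two edges are still unaltered, and which has been chosen fewer than $\sqrt n$ times. Under this rule every vertex meets $O(\sqrt n)$ altered edges. There are fewer than $kdn$ double shifts in all, so at each step only $O(\sqrt n)$ of the vertices in R2 are excluded, and a choice is available.

All degrees are now divisible by $k-1$, and each count in R1 has changed by $O(\sqrt n)$. By S1 and Theorem \ref{thm:typical}, the final selection has the required decomposition.
\end{proof}

We now use the familiar device of placing a design on every line of an affine space; compare \cite{Ka2}.

\begin{corollary}\label{cor:module}
For every $k\geq3$ and every $G$ there is a prime $p$, not dividing $|G|$, such that each $\F_pG$-module is the point set of a $G$-invariant $S(2,k)$.
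\end{corollary}

\begin{proof}
Put $d=4k(k-1)|G|$. By Dirichlet's theorem there is a prime $p=dn+1$ with $n$ as in Lemma \ref{lem:cyclic}. The group of $d$-th roots of unity in $\F_p$ fixes $0$ and has $n$ further orbits, all of length $d$. So there is an $S(2,k)$ on $\F_p$ which is invariant under multiplication by these roots.

In the given module choose one line $\ell$ from each orbit of affine lines. The group $G_\ell$ fixes a point of $\ell$, namely the average of any of its orbits on $\ell$. Identify $\ell$ affinely with $\F_p$ so that this point is $0$. Then $G_\ell$ acts by multiplication by $d$-th roots of unity, and so preserves the above system on $\ell$. Transport this system by $G$ to the other lines of the orbit. Any two points lie on just one line, so the union of all these systems is a $G$-invariant $S(2,k)$.
\end{proof}

\section{Invariant trades}\label{sc:trades}

The systems of Corollary \ref{cor:module} need not contain the blocks that we wish to embed. We introduce those blocks by a trade. The trade will have large index, which does no harm because Lemma \ref{lem:spread} is applied afterwards. The next lemma supplies the half of the trade that contains the prescribed blocks.

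\begin{lemma}\label{lem:balance}
Let $t=2$, and let $X$ be a $G$-set with $|X^G|\geq k+2$ and $\binom{|X^G|}{2}>\binom k2|X|$. For every $G$-family $\PP$ on $X$ there are a $G$-family $\B\supseteq\PP$ on $X$ and a $G$-set $Y$ such that $\B_T\cong Y$ as $G_T$-sets for every pair $T\subseteq X$.
\end{lemma}

\begin{proof}
By Burnside's theorem on marks \cite{Bu}, two finite sets on which a finite group acts are isomorphic if each subgroup has the same number of fixed points in both. So we require that
\begin{equation}\label{eq:marks}
|(\B_T)^H|=|Y^H|\qquad\mbox{for every $H$-invariant pair $T$}
\end{equation}
for each subgroup $H$ of $G$. This condition depends only on the conjugacy class of $H$. Starting with $\B=\PP$ and $Y=\emptyset$, we treat one subgroup from each class, in order of non-increasing size. Let $H$ be the next subgroup.

Put $Z=X^H$. The set $\mathcal E$ of $H$-invariant pairs consists of the pairs inside $Z$ and the $H$-orbits of length two. Let $\mathcal K$ consist of the $k$-subsets of $Z$ (the first kind) and the unions of an orbit of length two with $k-2$ points of $Z$ (the second kind). Define $\partial:\Q^{\mathcal K}\to\Q^{\mathcal E}$ by $\partial\omega(T)=\sum_{K\supseteq T}\omega(K)$.

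The map $\partial$ is onto. Indeed, as $|Z|\geq k+2$, the inclusion matrix of pairs against $k$-subsets of $Z$ has rank $\binom{|Z|}2$ (see \cite{Go}). Also each orbit of length two lies in a set of the second kind, whose other invariant pairs are inside $Z$.

There is also a strictly positive $\omega_0$ with $\partial\omega_0=1$. Give each set of the second kind weight $1/\binom{|Z|}{k-2}$. Each orbit of length two then receives weight $1$, and all pairs inside $Z$ receive the same weight, which is at most $|X|\binom{k-2}2/\binom{|Z|}2<1$. A positive constant weight on the sets of the first kind makes up the difference.

Adding a large multiple of $\omega_0$ to a suitable vector, we obtain a positive integer $n$ and a non-negative $\omega\in\Q^{\mathcal K}$ with
\begin{equation}\label{eq:omega}
\partial\omega(T)=n+|Y^H|-|(\B_T)^H|\qquad(T\in\mathcal E).
\end{equation}
Let $N$ be the normaliser of $H$, put $\nu=|N/H|$, and choose a positive integer $m$ such that $m\omega$ is integral. Replace $\B$ and $Y$ by $m\nu$ disjoint copies of themselves. Add $mn$ copies of the coset space $G/H$ to $Y$. For each $K\in\mathcal K$ add $m\omega(K)$ copies of $G/H$ to $\B$, assigning the set $gK$ to the coset $gH$.

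The cosets fixed by $H$ are those in $N/H$, and the right side of \eqref{eq:omega} is invariant under $N$. The new value of $|(\B_T)^H|$ is therefore, in terms of the old $\B$ and $Y$,
\[
m\nu|(\B_T)^H|+m\sum_{gH\in N/H}\partial\omega(g^{-1}T)=m\nu\,(n+|Y^H|).
\]
This is the new value of $|Y^H|$, so \eqref{eq:marks} holds for $H$. A subgroup treated earlier is at least as large as $H$ and not conjugate to it, so it fixes no element of $G/H$. For such a subgroup both sides of \eqref{eq:marks} have simply been multiplied by $m\nu$.
\end{proof}

\begin{theorem}\label{thm:steiner}
If $G$ acts by automorphisms on a partial $S(2,k)$, then there is a $G$-embedding of it in an $S(2,k)$.
\end{theorem}

\begin{proof}
Call the partial system $A$ and let $\PP$ be its set of blocks. Take $p$ from Corollary \ref{cor:module} and put $X=\F_p^A\oplus\F_p^s$, with $G$ acting trivially on the second summand. Since $|X^G|\geq p^s$ and $|X|=p^{|A|+s}$, Lemma \ref{lem:balance} applies when $s$ is large. Let $\B\supseteq\PP$ and $Y$ be as in that lemma.

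In the regular module $\F_pG$ the sum of the elements of a subgroup $H$ has stabiliser $H$. Hence $Y$ may be regarded as a $G$-invariant subset of a module $U$, a direct sum of regular modules with one summand for each orbit of $Y$.

Let $\mathcal S$ be the set of blocks of a $G$-invariant $S(2,k)$ on $X$. In the $G$-family $\mathcal S\times U$, trade the subfamily $\mathcal S\times Y$ for $\B$. The result is the disjoint union
\[
\B^*=\bigl(\mathcal S\times(U\setminus Y)\bigr)\cup\B.
\]
The block of $\mathcal S$ through a pair $T$ is fixed by $G_T$, so $\B^*_T\cong(U\setminus Y)\cup Y=U$ as $G_T$-sets.

Apply Lemma \ref{lem:spread} to $\B^*$ and $\PP$. We obtain a $G$-invariant set of blocks on $X\times W$ which covers each pair with distinct first coordinates once, covers no other pair, and contains a copy of $A$ on $A\times\{0\}$. By Corollary \ref{cor:module} there is a $G$-invariant $S(2,k)$ on $W$. Placing it on every set $\{x\}\times W$ completes the system.
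\end{proof}

For quadruple systems it is enough to make disjoint trades in an elementary abelian $2$-group. Replacing subsystems in this way is classical (compare \cite{Ca,Ga,Me}); we only have to check that no symmetry is lost.

\begin{theorem}\label{thm:SQS}
If $G$ acts by automorphisms on a partial $S(3,4)$, then there is a $G$-embedding of it in an $S(3,4)$.
\end{theorem}

\begin{proof}
Call the partial system $A$. The $4$-subsets of $\F_2^A$ with sum zero form a $G$-invariant $S(3,4)$. For a block $\beta$ of $A$ and $x\in\beta$, let $x'$ be the sum of the other three points of $\beta$. The affine span of $\beta$ consists of the eight points $x$ and $x'$, $x\in\beta$, and is a subsystem. Replace its blocks by the fourteen sets of the forms
\[
\{x,y,z,w\},\qquad\{x',y',z',w'\},\qquad\{x,y,x',y'\},\qquad\{x,y,z',w'\},
\]
where $\beta=\{x,y,z,w\}$. These cover each triple of the eight points once, and they do not depend on an ordering of $\beta$. Two blocks of $A$ share at most two points, and hence so do their spans. The trades are therefore disjoint, and making all of them gives a $G$-invariant $S(3,4)$ containing $A$.
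\end{proof}

\section{General embedding}\label{sc:general}

So far the automorphisms have been defined everywhere. To deal with partial automorphisms we use the solution of the Henckell--Rhodes problem, which states that every finite inverse monoid has a finite $F$-inverse cover. Recall that an inverse monoid has a natural partial order, which is preserved by inversion and by homomorphisms. For a monoid of partial bijections this order is restriction.

\begin{theorem}[Auinger, Bitterlich and Otto \cite{ABO}]\label{thm:ABO}
For every finite inverse monoid $M$ there are a finite inverse monoid $M'$, a finite group $G$ and surjective homomorphisms $\theta:M'\to M$ and $\sigma:M'\to G$ such that every set $\sigma^{-1}(g)$ has a greatest element.
\end{theorem}

The next theorem answers the question of \cite{HKN}. Its proof uses the standard globalisation of a partial group action \cite{KL}. A connection between group constructions of this kind and extensions of relational structures was developed by Otto \cite{Ot}.

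\begin{theorem}\label{thm:partial}
For all $2\leq t<k$, the class of partial $S(t,k)$ and the class of partial $OA(t,k)$ have EPPA. The embedding can be chosen so that the given system is closed and acquires no new blocks.
\end{theorem}

\begin{proof}
Let $A$ be a partial system. An intersection of closed sets is closed, and a partial automorphism maps closed subsets of its domain to closed sets. So the partial automorphisms of $A$ form a finite inverse monoid $M$. Apply Theorem \ref{thm:ABO}, and for $g\in G$ let $\psi_g\in M$ be the image under $\theta$ of the greatest element of $\sigma^{-1}(g)$. Then
\begin{equation}\label{eq:partial}
\psi_1=\mathrm{id}_A,\qquad\psi_{g^{-1}}=\psi_g^{-1},\qquad\psi_g\psi_h\mbox{ is a restriction of }\psi_{gh},
\end{equation}
and every member of $M$ is a restriction of some $\psi_g$.

On $G\times A$ write $(g,x)\sim(h,y)$ if $\psi_{h^{-1}g}(x)$ is defined and equals $y$. By \eqref{eq:partial} this is an equivalence relation. Let $A'$ be the set of classes, on which $G$ acts by left multiplication in the first coordinate. The classes of the pairs $(1,x)$ are distinct, and we identify them with the points $x$ of $A$. For $x\in A$ we then have $gx\in A$ if and only if $x$ is in the domain of $\psi_g$, and in that case $gx=\psi_g(x)$. In particular each partial automorphism of $A$ is a restriction of an element of $G$.

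Take as blocks of $A'$ all $g\beta$, with $g\in G$ and $\beta$ a block of $A$. Suppose that $g\beta$ has at least $t$ entries in $A$. Then $\beta$ has at least $t$ entries in the domain of $\psi_g$. This domain is closed, so it contains all of $\beta$, and $g\beta=\psi_g(\beta)$ is a block of $A$. Thus $A$ is closed in $A'$ and has no new blocks.

Finally suppose that $g\beta$ and $h\gamma$ share $t$ points or, for arrays, agree in $t$ positions. By the previous paragraph $h^{-1}g\beta$ is a block of $A$, and so it equals $\gamma$. Hence $A'$ is a partial system of the same kind as $A$, and $G$ acts on it by automorphisms.
\end{proof}

\begin{theorem}\label{thm:final}
Let $A$ be a partial $S(2,k)$, a partial $S(3,4)$ or a partial $OA(t,k)$. Then $A$ can be embedded in a finite $S(2,k)$, $S(3,4)$ or $OA(t,k)$, respectively, so that every partial automorphism of $A$ extends to an automorphism.
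\end{theorem}

\begin{proof}
Embed $A$ in a partial system $A'$ by Theorem \ref{thm:partial}. Then apply Theorem \ref{thm:steiner}, \ref{thm:SQS} or \ref{thm:OA} to $A'$ and its automorphism group.
\end{proof}

\begin{corollary}\label{cor:EPPA}
The following classes of finite structures have EPPA: Steiner $2$-designs with any given block size, Steiner quadruple systems, quasigroups, and sets of any given number of mutually orthogonal latin squares.
\end{corollary}

The finite Steiner triple systems, viewed as quasigroups, have a Fra\"{\i}ss\'e limit, the countable universal homogeneous locally finite Steiner triple system (see \cite{BC}). The finite quasigroups also have a Fra\"{\i}ss\'e limit. A Polish group has {\em ample generics} if, for every $n$, its action on $n$-tuples by simultaneous conjugation has a comeagre orbit.

\begin{corollary}
The automorphism groups of these two limits have ample generics. Consequently their subgroups of index less than $2^{\aleph_0}$ are open.
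\end{corollary}

\begin{proof}
By Kechris and Rosendal \cite[Section 6]{KR}, the second statement follows from the first, and the first follows from this condition: for every $n$, the class of finite systems equipped with $n$ partial automorphisms has joint embedding and has a cofinal subclass with amalgamation.

By Corollary \ref{cor:EPPA}, the systems equipped with $n$ automorphisms are cofinal. Let $B_1$ and $B_2$ be two of them, meeting in an invariant subsystem on which their automorphisms agree. This subsystem is closed in both, so $B_1\cup B_2$ is a partial system with $n$ automorphisms. Theorem \ref{thm:steiner} or \ref{thm:OA}, applied to the group which they generate, gives an amalgam. The case of an empty intersection gives joint embedding.
\end{proof}

\section{Steiner systems with larger $t$}\label{sc:larger}

Theorems \ref{thm:OA} and \ref{thm:partial} hold for every $t$. We finish by showing that for complete Steiner systems some restriction on the parameters is necessary.

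\begin{theorem}\label{thm:prime}
Suppose that there is a prime $q$ with $k-t+1<q<t$. Then some partial $S(t,k)$ has an automorphism which extends to no finite $S(t,k)$. In particular, the conclusion of Theorem \ref{thm:final} holds for $S(t,t+1)$ if and only if $t\leq3$.
\end{theorem}

\begin{proof}
Take $q+t-1$ points and no blocks, and a permutation which has one cycle $C$ of length $q$ and fixes the other points. Suppose that it extends to an automorphism of an $S(t,k)$. Some power $g$ of this automorphism has order a power of $q$ and still has $C$ as a cycle. Let $f$ be the number of points fixed by $g$.

Let $R$ be a $g$-invariant set of $t-1$ points. The blocks through $R$ divide the remaining points into parts of size $k-t+1<q$. A part which contains a fixed point is invariant, and so is fixed pointwise. Hence $k-t+1$ divides the number of fixed points outside $R$. Taking for $R$ first $t-1$ fixed points, and then $C$ together with $t-1-q$ fixed points, we find that $k-t+1$ divides both $f-t+1$ and $f-t+1+q$. This is impossible, as $1<k-t+1<q$. For the last statement take $q=3$.
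\end{proof}

For $t\geq6$ the obstruction appears even when the given system is complete.

\begin{lemma}\label{lem:involution}
An automorphism of order two of an $S(6,7)$ with more than seven points fixes at most three points.
\end{lemma}

\begin{proof}
The automorphism is not a transposition $(x\,y)$, since some block contains $x$ but not $y$, and this block would share six points with its image. So it has at least two cycles of length two. Suppose that it has $f\geq4$ fixed points. For $j=0,1,2$ let $R_j$ be the union of $j$ cycles of length two and $4-2j$ fixed points. The block through $R_j$ and two further fixed points is invariant, so its seventh point is fixed. Thus the pairs of the $f-4+2j$ fixed points outside $R_j$ are partitioned into triples. But one of $f-4$, $f-2$ and $f$ is congruent to $2$ modulo $3$, and a set of that size has a number of pairs not divisible by $3$.
\end{proof}

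\begin{corollary}
For $t\geq6$ the class of finite $S(t,t+1)$ does not have EPPA.
\end{corollary}

\begin{proof}
There is an $S(t,t+1)$ with more than one block \cite{Ke}. A block is closed, so a transposition of it is a partial automorphism. If this extended in some finite $S(t,t+1)$ containing the given one, a power of the extension would have order two and fix at least $t-1$ points. The derived system at $t-6$ of these points would contradict Lemma \ref{lem:involution}.
\end{proof}

We have not decided whether Theorem \ref{thm:final} holds for $S(3,k)$ with $k\geq5$, or for $S(t,k)$ when $t\geq4$ and $k$ is large compared with $t$.

\end{document}
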